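\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Li}{\mathrm{Li}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Kaneko--Tsumura zeta function and the Laplace transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
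\maketitle

\begin{abstract}
We give a short proof of the theorem of Kaneko and Tsumura that their $\eta$-function is entire, interpolates multi-poly-Bernoulli numbers, and is an explicit sum of multiple zeta-star values at each positive integer. One Laplace transform, computed by an induction of a few lines, yields all three statements, together with their counterparts for the Arakawa--Kaneko $\xi$-function. Its partial fraction expansion gives a closed formula for $\xi$ in terms of multiple zeta functions. We also include a short treatment of non-positive indices.
\end{abstract}

\section{Introduction}\label{sec-1}

The subject of this paper is the pair of functions
\begin{align}
\eta(\bk;s)&=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\frac{\Li_\bk(1-e^{t})}{1-e^t}\,dt,\label{etadef}\\
\xi(\bk;s)&=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\frac{\Li_\bk(1-e^{-t})}{e^t-1}\,dt\label{xidef}
\end{align}
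attached to an \emph{index} $\bk=(k_1,\ldots,k_r)\in\Z_{\ge1}^r$, $r\geq1$. The first is due to Kaneko and Tsumura \cite{KT}, the second to Arakawa and Kaneko \cite{AK}.

Let us recall the objects involved. Write $|\bk|=k_1+\cdots+k_r$ and $\bk_+=(k_1,\ldots,k_{r-1},k_r+1)$. The multiple polylogarithm is
\[
\Li_\bk(z)=\sum_{0<m_1<\cdots<m_r}\frac{z^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}}\qquad(|z|<1).
\]
It vanishes to order $r$ at $z=0$, and the series shows at once that
\begin{equation}\label{diff}
\Li_1(z)=-\log(1-z),\qquad \Li_{(\bk,1)}'(z)=\frac{\Li_\bk(z)}{1-z},\qquad \Li_{\bk_+}'(z)=\frac{\Li_\bk(z)}{z}.
\end{equation}
These relations define the continuation of $\Li_\bk$ to $\C\smallsetminus[1,\infty)$ that is meant in \eqref{etadef}. The multi-poly-Bernoulli numbers of Imatomi, Kaneko and Takeda \cite{IKT}, which for $r=1$ go back to \cite{Ka} and \cite{AK}, are given by
\begin{equation}\label{BC}
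\frac{\Li_\bk(1-e^{-t})}{1-e^{-t}}=\sum_{m\ge0}B_m^{(\bk)}\frac{t^m}{m!},\qquad
\frac{\Li_\bk(1-e^{-t})}{e^{t}-1}=\sum_{m\ge0}C_m^{(\bk)}\frac{t^m}{m!}.
\end{equation}
An index $\bl=(l_1,\ldots,l_n)$ is \emph{admissible} if $l_n\ge2$. Its multiple zeta and zeta-star values are
\[
\zeta(\bl)=\sum_{0<m_1<\cdots<m_n}\frac1{m_1^{l_1}\cdots m_n^{l_n}},\qquad
\zeta^\star(\bl)=\sum_{0<m_1\le\cdots\le m_n}\frac1{m_1^{l_1}\cdots m_n^{l_n}}.
\]
Both are bounded by $\sum_{m\geq1}(1+\log m)^{n-1}m^{-2}<\infty$.

The main theorem of \cite{KT}, by which we mean Theorems 2.3 and 2.5 there, links these two families of numbers. It says that $\eta(\bk;s)$ is entire, that $\eta(\bk;-m)=B_m^{(\bk)}$, and that at positive integers $\xi$ and $(-1)^{r-1}\eta$ are given by the same binomial sum, formed with $\zeta$ and with $\zeta^\star$ respectively. The original proof has two separate halves. The continuation rests on an inductive growth estimate for $\Li_\bk(1-e^t)$ and on a contour integral. The values at positive integers come from multiple integral expressions for $\xi$, $\eta$, $\zeta$ and $\zeta^\star$.

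The second half has since been reproved. Kawasaki and Ohno \cite{KO} used integrals attached to $2$-labeled posets, and Ohno and Wayama \cite{OW} extended the formulas to a family interpolating $\xi$ and $\eta$. The shortest proof we know, and the closest to ours, is that of Kaneko, Wang, Xu and Zhao \cite[\S2]{KWXZ2} (see also \cite{KWXZ1}). They identify the generating function of the values $\xi(\bk;m)$ with a multiple Hurwitz series, by writing both as iterated integrals and substituting $t\mapsto1-t$. They then pass from $\xi$ to $\eta$ in three steps: Landen's connection formula, the fact that duality reverses the refinement order on indices, and the expansion of star sums into strict sums.

We use the same generating function. Proposition \ref{gen} below is, after a change of variable, their identity, and the idea of taking its Taylor coefficients is also theirs. What we add is a more direct proof of that identity, and the observation that it gives the first half of the theorem too. Under the Laplace transform, the two differential relations in \eqref{diff} become the two rules that build a nested sum. The functions $\xi$ and $\eta$ differ only in whether one geometric series starts at $1$ or at $0$, so one argument covers both. All terms are non-negative, so convergence comes out of the computation and need not be proved beforehand. No iterated integral representation, connection formula, refinement order, growth estimate or contour integral is needed.

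The whole proof of the main theorem is in \S\ref{sec-2} (Theorems \ref{neg} and \ref{pos}). The other two sections are supplements on further results of \cite{KT}. In \S\ref{sec-3} we read off from the same identity the expression of $\xi$ by multiple zeta functions (Theorem \ref{xizeta}). In \S\ref{sec-4} we treat non-positive indices and the duality of multi-indexed poly-Bernoulli numbers (Theorem \ref{dual}).

\section{The functions $\eta(\bk;s)$ and $\xi(\bk;s)$ at integer arguments}\label{sec-2}

\subsection{A Laplace transform}

Encode an index $\bk$ by the word $W=\lb\la^{k_1-1}\cdots\lb\la^{k_r-1}$. Let $\overline W$ be $W$ read backwards with $\la$ and $\lb$ exchanged. For admissible $\bk$, the usual dual index $\bk^*$ is the one encoded by $\overline W$. For any index $\bk$ we write
\[
\bl=(l_1,\ldots,l_n)=(\bk_+)^*.
\]
The word of $\bl$ is $\lb\overline W$, so $l_n\ge2$ and $n=|\bk|+1-r$. For $\bk=(1)$ we have $\bl=(2)$. Every other index is reached from $(1)$ by appending letters to $W$. Appending $\lb$ or $\la$ turns $\lb\overline W$ into $\lb\la\overline W$ or $\lb\lb\overline W$ respectively; that is,
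\begin{equation}\label{moves}
\begin{aligned}
\bk&\mapsto(\bk,1)&&\text{replaces $\bl$ by }(l_1+1,l_2,\ldots,l_n),\\
\bk&\mapsto\bk_+&&\text{replaces $\bl$ by }(1,l_1,\ldots,l_n).
\end{aligned}
\end{equation}

We treat $\xi$ and $\eta$ together, giving the symbols $f_\bk$, $w$ and $\lhd$ the meaning in either row of this table:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
 & f_\bk(t) & w(t) & \lhd\\ \hline
\text{case }\xi & \Li_\bk(1-e^{-t}) & 1/(e^t-1) & <\\
\text{case }\eta & \ (-1)^r\,\Li_\bk(1-e^{t})\ & \ e^t/(e^t-1)\ & \le
\end{array}
\]
In both cases $w(t)=\sum_{0\lhd a}e^{-at}$ for $t>0$, the sum being over integers $a$, and \eqref{diff} becomes
\begin{equation}\label{rec}
f_{(1)}(t)=t,\qquad f_{(\bk,1)}(t)=\int_0^tf_\bk(u)\,du,\qquad f_{\bk_+}(t)=\int_0^tw(u)f_\bk(u)\,du.
\end{equation}
In particular $f_\bk(t)\ge0$ for $t\ge0$. This justifies every interchange of sums and integrals in the next two proofs.

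\begin{lemma}\label{laplace}
For $p>0$,
\[
F_\bk(p):=\int_0^\infty e^{-pt}f_\bk(t)\,dt=\sum_{0=m_1\lhd m_2\lhd\cdots\lhd m_n}\ \prod_{i=1}^n\frac1{(p+m_i)^{l_i}}.
\]
\end{lemma}

\begin{proof}
For $\bk=(1)$ both sides equal $p^{-2}$. Assume the formula for $\bk$. Since $\int_u^\infty e^{-pt}dt=e^{-pu}/p$, the relations \eqref{rec} give
\[
F_{(\bk,1)}(p)=\frac1p\,F_\bk(p),\qquad F_{\bk_+}(p)=\frac1p\sum_{0\lhd a}F_\bk(p+a).
\]
The first operation raises $l_1$ by one, because $m_1=0$. In the second, $F_\bk(p+a)$ is the sum of $\prod_i(p+m_i)^{-l_i}$ over the chains $a=m_1\lhd\cdots\lhd m_n$. So this operation puts a new entry $0$, with exponent $1$, in front of the chain. By \eqref{moves}, the formula holds for $(\bk,1)$ and for $\bk_+$.
\end{proof}

Now put
\[
h(t)=\frac{f_\bk(t)}{e^t-1},\qquad I(s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}h(t)\,dt.
\]
Thus $I(s)=\xi(\bk;s)$ in case $\xi$, and $I(s)=(-1)^{r-1}\eta(\bk;s)$ in case $\eta$.

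\begin{proposition}\label{gen}
For real $x\le1/2$,
\begin{equation}\label{key}
\int_0^\infty e^{xt}h(t)\,dt=\sum_{0<m_1\lhd\cdots\lhd m_n}\ \prod_{i=1}^n\frac1{(m_i-x)^{l_i}}<\infty.
\end{equation}
\end{proposition}

\begin{proof}
The integral equals $\sum_{a\ge1}F_\bk(a-x)$, which is the stated series by Lemma \ref{laplace}. As $m_i-x\ge m_i/2$, the series is at most $2^{|\bl|}\zeta^\star(\bl)$.
\end{proof}

\subsection{Continuation to $\C$ and non-positive integers}

\begin{theorem}[{\cite[Theorem 2.3 and Remark 2.4]{KT}}]\label{neg}
For every index $\bk$, the integrals in \eqref{etadef} and \eqref{xidef} converge absolutely for $\re(s)>1-r$. The functions $\eta(\bk;s)$ and $\xi(\bk;s)$ extend to entire functions, and
\[
\eta(\bk;-m)=B_m^{(\bk)},\qquad \xi(\bk;-m)=(-1)^mC_m^{(\bk)}\qquad(m\in\Z_{\ge0}).
\]
\end{theorem}

\begin{proof}
We split the integral, as in the classical continuation of $\Gamma(s)$. Near $0$ we have $h(t)=\sum_{\nu\geq0} c_\nu t^\nu$, with $c_\nu=0$ for $\nu<r-1$. Fix $\delta>0$ smaller than the radius of convergence. For $\re(s)>1-r$,
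\[
\int_0^\infty t^{s-1}h(t)\,dt=\sum_{\nu\ge r-1}\frac{c_\nu\,\delta^{s+\nu}}{s+\nu}+\int_\delta^\infty t^{s-1}h(t)\,dt.
\]
The last integral converges absolutely for all $s$ and is entire. Indeed, $e^{t/2}h(t)$ is integrable by \eqref{key}, and $t^{s-1}e^{-t/2}$ is bounded on $t\ge\delta$, locally uniformly in $s$. The series is meromorphic on $\C$. Its only possible poles are simple ones at $s=-m$ $(m\in\Z_{\geq0})$, with residue $c_m$. At $s=-m$ the entire function $1/\Gamma(s)$ vanishes, with derivative $(-1)^mm!$. Hence $I(s)$ is entire and $I(-m)=(-1)^mm!\,c_m$. By \eqref{BC}, $m!\,c_m$ equals $C_m^{(\bk)}$ in case $\xi$ and $(-1)^{r-1+m}B_m^{(\bk)}$ in case $\eta$.
\end{proof}

\subsection{Positive integers}

For $\bj=(j_1,\ldots,j_n)\in\Z_{\ge0}^n$, let $|\bj|=j_1+\cdots+j_n$ and
\[
b(\bl;\bj)=\prod_{i=1}^n\binom{l_i+j_i-1}{j_i}.
\]

\begin{theorem}[{\cite[Theorem 2.5]{KT}}]\label{pos}
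Let $\bk$ be an index, $\bl=(\bk_+)^*$ and $m\in\Z_{\ge1}$. Then, with $\bj$ running over $\Z_{\ge0}^n$,
\begin{align*}
\xi(\bk;m)&=\sum_{|\bj|=m-1}b(\bl;\bj)\,\zeta(\bl+\bj),\\
\eta(\bk;m)&=(-1)^{r-1}\sum_{|\bj|=m-1}b(\bl;\bj)\,\zeta^\star(\bl+\bj).
\end{align*}
\end{theorem}

\begin{proof}
For $0\le x\le1/2$, insert in \eqref{key} the expansions
\[
e^{xt}=\sum_{m\ge1}\frac{t^{m-1}}{\Gamma(m)}\,x^{m-1},\qquad
\frac1{(m_i-x)^{l_i}}=\sum_{j_i\ge0}\binom{l_i+j_i-1}{j_i}\frac{x^{j_i}}{m_i^{l_i+j_i}}.
\]
All terms are non-negative and the total is finite, so both sides may be rearranged into convergent power series in $x$. The coefficient of $x^{m-1}$ on the left is $I(m)$. On the right it is $\sum_{|\bj|=m-1}b(\bl;\bj)\zeta(\bl+\bj)$ in case $\xi$, and the same sum with $\zeta^\star$ in case $\eta$.
\end{proof}

The main theorem is now proved in full.

\begin{example}
Along $(1)\mapsto(2)\mapsto(2,1)$, the transform $F_\bk(p)$ is successively
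\[
\frac1{p^2},\qquad \frac1p\sum_{0\lhd a}\frac1{(p+a)^2},\qquad \frac1{p^2}\sum_{0\lhd a}\frac1{(p+a)^2}.
\]
So $\bl=(2,2)$ for $\bk=(2,1)$, and
\[
\xi(2,1;2)=2\zeta(3,2)+2\zeta(2,3),\qquad \eta(2,1;2)=-2\zeta^\star(3,2)-2\zeta^\star(2,3).
\]
\end{example}

\section{The function $\xi(\bk;s)$ in terms of multiple zeta functions}\label{sec-3}

For $\re(s)>1$ let
\[
\zeta(k_1,\ldots,k_r;s)=\sum_{0<m_1<\cdots<m_r<M}\frac1{m_1^{k_1}\cdots m_r^{k_r}M^s},
\]
and for the empty sequence put $\zeta(\emptyset;s)=\zeta(s)$ and $\zeta(\emptyset)=1$. Answering a question in \cite{AK}, Kaneko and Tsumura \cite[Theorem 3.6]{KT} showed that $\xi(\bk;s)$ is a combination of the functions $\binom{s+j-1}{j}\zeta(\bk';s+j)$. Each coefficient is a rational combination of values $\zeta(\bk'')$ with $|\bk'|+|\bk''|+j=|\bk|$. Kawasaki \cite{Kw} later gave an explicit formula. Both proofs first establish a connection formula for $\Li_\bk(1-z)$ by induction, using the shuffle product or $2$-posets.

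Here we obtain the result, with explicit coefficients, by decomposing \eqref{key} into partial fractions. The same device is used to reduce multitangent functions to monotangent functions; see Bouillot \cite[\S3]{Bo}. We also need Lerch's uniqueness theorem \cite[Chapter II]{Wi}: if $\varphi$ is integrable on $(0,\infty)$ and $\int_0^\infty e^{-pt}\varphi(t)\,dt=0$ for all $p\ge0$, then $\varphi=0$ almost everywhere.

With $\bl=(\bk_+)^*$ as before, put, for $1\le i\le n$ and $\bj\in\Z_{\ge0}^n$,
\[
c_i(\bj)=(-1)^{l_1+\cdots+l_{i-1}+j_{i+1}+\cdots+j_n}\,
\zeta(l_{i+1}+j_{i+1},\ldots,l_n+j_n)\prod_{\nu\ne i}\binom{l_\nu+j_\nu-1}{j_\nu}.
\]

\begin{theorem}\label{xizeta}
For every index $\bk$ and $\re(s)>1$,
\begin{equation}\label{closed}
\xi(\bk;s)=\sum_{i=1}^n\ \sum_{|\bj|=l_i-1}c_i(\bj)\binom{s+j_i-1}{j_i}\,
\zeta(l_{i-1}+j_{i-1},\ldots,l_1+j_1;s+j_i).
\end{equation}
\end{theorem}

\begin{proof}
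We work in case $\xi$. Let $\bfm$ run over the chains $0<m_1<\cdots<m_n$. Taking the principal part at each pole $x=m_i$ gives
\begin{equation}\label{pf}
R_\bfm(x):=\prod_{i=1}^n\frac1{(m_i-x)^{l_i}}=\sum_{i=1}^n\ \sum_{|\bj|=l_i-1}\frac{A_{i,\bj}(\bfm)}{(m_i-x)^{j_i+1}},
\end{equation}
where
\[
A_{i,\bj}(\bfm)=\prod_{\nu\ne i}\binom{l_\nu+j_\nu-1}{j_\nu}\frac{(-1)^{j_\nu}}{(m_\nu-m_i)^{l_\nu+j_\nu}}.
\]
Fix $i$, $\bj$ and $m_i=M$, and sum over the distances $d_\nu=|m_\nu-M|$, $\nu\neq i$. This gives
\begin{equation}\label{sumA}
\sum_{\bfm:\ m_i=M}A_{i,\bj}(\bfm)=c_i(\bj)\sum_{0<d_{i-1}<\cdots<d_1<M}\ \prod_{\nu<i}\frac1{d_\nu^{\,l_\nu+j_\nu}}.
\end{equation}
The terms on the left all have the same sign, and the right side is $O((1+\log M)^{n-1})$. Hence the series
\[
g(t)=\sum_{\bfm}\ \sum_{i=1}^n\ \sum_{|\bj|=l_i-1}A_{i,\bj}(\bfm)\,\frac{t^{j_i}}{j_i!}\,e^{-m_it}\qquad(t>0)
\]
converges absolutely. For $\re(s)>1$ it may be integrated term by term against $t^{s-1}$, again with absolute convergence, since
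\[
\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\frac{t^j}{j!}e^{-Mt}\,dt=\binom{s+j-1}{j}\frac1{M^{s+j}}.
\]
By \eqref{sumA}, $\Gamma(s)^{-1}\int_0^\infty t^{s-1}g(t)\,dt$ is then the right side of \eqref{closed}.

It remains to show that $g=h$ almost everywhere. As $0\le1-e^{-t}\le t$, the absolute convergence at $s=2$ allows us to integrate $g$ term by term against $e^{-pt}(1-e^{-t})$ for $p\ge0$. By \eqref{pf} the result is $\sum_\bfm\bigl(R_\bfm(-p)-R_\bfm(-p-1)\bigr)$. By \eqref{key}, $h$ gives the same result. Now apply Lerch's theorem to $(1-e^{-t})(g-h)$.
\end{proof}

\begin{remark}
In each term of \eqref{closed}, the entries of the two zeta indices and the shift $j_i$ add up to $|\bl|-l_i+|\bj|=|\bk|$. The functions $\zeta(\bk';s)$ continue meromorphically to $\C$ by \cite{AK}, and the identity continues with them. Thus Theorem \ref{xizeta} contains \cite[Theorem 3.6]{KT}.
\end{remark}

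\begin{example}
For $\bk=(3,1)$ we have $\bl=(2,1,2)$, and \eqref{closed} reads
\begin{align*}
\xi(3,1;s)={}&\zeta(1,2)\,s\zeta(s+1)-\bigl(\zeta(2,2)+2\zeta(1,3)\bigr)\zeta(s)+\zeta(2)\zeta(2;s)\\
&-2\zeta(1,3;s)-\zeta(2,2;s)-s\zeta(1,2;s+1).
\end{align*}
Since $\zeta(1,2)=\zeta(3)$ and $\zeta(2,2)+2\zeta(1,3)=\frac54\zeta(4)$, this agrees with \cite[Example 3.8]{KT}.
\end{example}

\section{Non-positive indices and the duality formula}\label{sec-4}

For non-positive indices the integrand of $\eta$ is a finite sum of exponentials, so contour integrals can be avoided here as well. The argument below is Kaneko's symmetric generating function \cite{Ka} in several variables, and we claim no new idea in it. The same kernel occurs in \cite[Lemma 5.8]{KT} and in Yamamoto's extension of the duality to complex indices \cite{Ya}. See \cite{BKN} for further work on these numbers.

For $\bx=(x_1,\ldots,x_r)$ put $X_j=x_j+\cdots+x_r$, and define $Y_j$ from $\by$ in the same way. For $\bq\in\Z_{\ge1}^r$ put $Q_j=q_1+\cdots+q_j$. We abbreviate $\prod_jx_j^{m_j}/m_j!$ to $\bx^\bfm/\bfm!$. The multi-indexed poly-Bernoulli numbers $\BB_\bfm^{(\bs)}$ of \cite[\S5]{KT} are defined, for $\bs\in\C^r$, by the expansion near $\bx=0$
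\[
\Phi_\bs(\bx):=\sum_{\bq\in\Z_{\ge1}^r}\ \prod_{j=1}^r\frac{(1-e^{-X_j})^{q_j-1}}{Q_j^{s_j}}
=\sum_{\bfm\in\Z_{\ge0}^r}\BB_\bfm^{(\bs)}\frac{\bx^\bfm}{\bfm!}.
\]
For $\bk\in\Z_{\ge0}^r$, the associated zeta function is
\begin{equation}\label{etamulti}
\eta(-\bk;\bs)=\int_{(0,\infty)^r}\Phi_{-\bk}(-\bt)\prod_{j=1}^r\frac{t_j^{s_j-1}\,dt_j}{\Gamma(s_j)}\qquad(\re(s_j)>0).
\end{equation}
Here $\Phi_{-\bk}$ is continued analytically; formula \eqref{finite} below shows that it is entire and that the integral converges.

\begin{theorem}[{\cite[Theorems 5.4, 5.7 and 5.10]{KT}}]\label{dual}
Let $\bk,\bfm\in\Z_{\ge0}^r$. Then $\eta(-\bk;\bs)=\BB_\bk^{(\bs)}$, which is an entire function of $\bs$, and
\[
\eta(-\bk;-\bfm)=\BB_\bk^{(-\bfm)}=\BB_\bfm^{(-\bk)}.
\]
\end{theorem}

\begin{proof}
Since $\sum_jQ_jy_j=\sum_jq_jY_j$, we have, with absolute convergence near the origin,
\begin{equation}\label{kernel}
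\sum_{\bk}\Phi_{-\bk}(\bx)\frac{\by^\bk}{\bk!}
=\sum_{\bq}\prod_{j=1}^r(1-e^{-X_j})^{q_j-1}e^{Q_jy_j}
=\prod_{j=1}^r\frac1{e^{-X_j}+e^{-Y_j}-1}.
\end{equation}
This is symmetric in $\bx$ and $\by$, so $\BB_\bfm^{(-\bk)}=\BB_\bk^{(-\bfm)}$.

Let $\alpha_\bk(\bq)$ be the coefficient of $\bx^\bk/\bk!$ in $\prod_j(1-e^{-X_j})^{q_j-1}$. It vanishes when $|\bq|>|\bk|+r$. Hence $\BB_\bk^{(\bs)}=\sum_\bq\alpha_\bk(\bq)\prod_jQ_j^{-s_j}$ is a finite sum, and is entire. By the symmetry, the coefficient of $\bx^\bk/\bk!$ in \eqref{kernel} is
\begin{equation}\label{finite}
\Phi_{-\bk}(\by)=\sum_\bq\alpha_\bk(\bq)\,e^{Q_1y_1+\cdots+Q_ry_r}.
\end{equation}
Substituting this finite sum in \eqref{etamulti} gives $\eta(-\bk;\bs)=\BB_\bk^{(\bs)}$.
\end{proof}

\begin{remark}
Taking $\by=(0,\ldots,0,-t)$ in \eqref{finite} gives
\[
\frac{\Li_{-\bk}(1-e^t)}{1-e^t}=(1-e^t)^{r-1}\sum_\bq\alpha_\bk(\bq)\,e^{-|\bq|t}.
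\]
As $|\bq|\ge r$, this is a finite combination of exponentials $e^{-Nt}$ with $N\ge1$. So the one-variable function \eqref{etadef} with index $-\bk$ is the entire function
\[
\eta(-\bk;s)=\sum_{a=0}^{r-1}(-1)^a\binom{r-1}{a}\sum_\bq\frac{\alpha_\bk(\bq)}{(|\bq|-a)^s}.
\]
Its value at $s=-m$ is the coefficient of $(-t)^m/m!$ in the previous display, namely $B_m^{(-\bk)}$. This recovers \cite[Theorems 4.4 and 4.7]{KT}.
\end{remark}

\end{document}
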